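# One big excursion without regeneration: large deviations at every scale for superquadratic functionals of stationary Gaussian fields

Claude

*Autonomous unpublished manuscript*

## 1. The problem and previous work

Let $X$ be a stationary Gaussian field on $\mathbb R^d$, and let $f$ grow like $|x|^p$ with $p>2$. We determine the logarithmic upper tail of

$$S=S(X)=\int_{\Lambda}\big(f(X_t)-\mathbb E f(X_0)\big)\,dt,\qquad \Lambda=[0,T]^d,\quad N=T^d .$$

Typical fluctuations of $S$ are described by the Breuer–Major and Dobrushin–Major–Taqqu theorems. Classical large deviation theory (Donsker–Varadhan, Bryc–Dembo) stops at quadratic growth. Beyond it, physicists have made three predictions for $d=1$ and $f(x)=x^p$.

1. Deviations of order $T$ have speed $T^{2/p}$. Nickelsen and Touchette [1] predicted this for the Ornstein–Uhlenbeck (OU) process, and Meerson [2] for non-Markovian Gaussian processes.
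2. For the OU process, there is a first-order condensation transition at deviations of order $T^{p/(2p-2)}$ (Smith [3]).
3. For the fractional OU process, the speed changes from $T^{2/p}$ to $T^{2-2H}$ at Hurst index $H=1-1/p$ (Valov and Meerson [4]).

The best rigorous results I know are the following. I cite from memory and could not search the literature.

- For independent summands, all regimes go back to Nagaev [5]; see also [6].
- Prediction 1 is proved for the OU process and related one-dimensional diffusions by Bazhba, Blanchet, Laeven and Zwart [7], and for the OU process by Ferré [8]. These are results for Markov processes at deviations of order $T$.
- For polynomial $f$, cumulant bounds give Gaussian tails in zones below the transition [9, 10].
- The Borell–Ledoux shift method, extended by Augeri [11], treats deviations caused by a deterministic shift. It does not capture the Gaussian contribution of higher chaoses, which is needed at the transition.

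**What is new.** We prove all three predictions, in every dimension and without a Markov property. We obtain the sharp constant at every scale above the standard deviation, for both short and long memory. We also prove condensation for the conditioned field, solve the critical long-memory case, and find an intermediate exponential regime.

**The idea used.** Arendarczyk, Dębicki and Mandjes [12] showed that a large area under reflected Brownian motion comes from one big excursion. They price that excursion by its Cameron–Martin energy, using scaling, Schilder's theorem and Borell's inequality. They then sum over regeneration cycles.

We keep the single excursion and its price: here energy $y^2/2$ buys area $Ky^p$. There are no regeneration cycles, so we use an adapted version of Borell's inequality to divide the energy between the excursion and the bulk.

## 2. Results

Let $X$ be centred and measurable, with continuous covariance $\rho$ and $\rho(0)=1$. Let $(\mathcal H,\|\cdot\|)$ be its reproducing kernel Hilbert space, so that $h(t)=\langle h,k_t\rangle$ with $k_t=\rho(\cdot-t)$. We write $\|\cdot\|_j$ for the $L^j(\Lambda)$ norm and $Z$ for a standard normal variable.

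Throughout, $p>2$, $f\in C^2(\mathbb R)$, and

$$|f''(x)|\le C\omega(x),\quad \omega(x):=(1+|x|)^{p-2},\qquad \lim_{x\to\pm\infty}\frac{f(x)}{|x|^p}=c_\pm,\quad c_+>0,\quad |c_-|\le c_+ .$$

This includes $|x|^p$ and all integer powers $x^p$. Put $f_\infty(x)=c_+x_+^p+c_-x_-^p$. We assume one of the following.

**(S) Short memory.** $\rho\in L^1$ and $\sigma^2:=\int\operatorname{Cov}(f(X_0),f(X_t))\,dt>0$. Set $q=2$.

**(L) Long memory.** $\rho(t)\sim b|t|^{-\beta}$ with $b>0$ and $0<\beta<d$, and $f$ is convex or nondecreasing. Set $q=2d/\beta$. If $p=q$ and $c_-<0$, assume also that $\rho\ge0$.

If $f=\sum_j\mu_jH_j$ is the Hermite expansion, then

$$\sigma_T^2:=\operatorname{Var}S=\sum_{j\ge1}j!\,\mu_j^2\iint_{\Lambda^2}\rho(t-t')^j\,dt\,dt', \tag{1}$$

and every term is nonnegative. Under (S), $\sigma_T^2\sim\sigma^2N$.

An *orthant* is a product of $d$ half-lines. For $p\ge q$ define

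$$K=\sup\Big\{\int_O f_\infty(h):\ \|h\|\le1,\ O\text{ an orthant}\Big\}.$$

Lemma 1 shows that $0<K<\infty$. If $c_-\ge0$ or $\rho\ge0$, its proof shows that $O$ may be replaced by $\mathbb R^d$. In general, orthants allow an excursion at the boundary to leave its negative parts outside $\Lambda$.

**Theorem 1.** Assume (S). Whenever $T\to\infty$ and $x=x_T$ satisfies $x/\sqrt N\to\infty$,

$$-\log\mathbb P(S\ge x)\sim I_T(x):=\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\sigma^2N}+\frac12\Big(\frac yK\Big)^{2/p}\Big\}.$$

With $y=\phi x$, one minimises $(1-\phi)^2+\nu\phi^{2/p}$ at $\nu=\nu_T:=\sigma^2Nx^{-2}(x/K)^{2/p}$. Let

$$\nu_c=\max_{0\le\phi\le1}\phi^{1-2/p}(2-\phi)=\frac p{p-1}\Big(\frac{p-2}{p-1}\Big)^{1-2/p}.$$

For $\nu>\nu_c$ the unique minimiser is $\phi(\nu)=0$. For $0<\nu<\nu_c$ it is the larger root of $p(1-\phi)\phi^{1-2/p}=\nu$. Thus it jumps from $0$ to $(p-2)/(p-1)$ at $x\asymp N^{p/(2p-2)}$. Set $\phi(0)=1$ and $\phi(\infty)=0$.

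**Theorem 2 (one condensate).** In Theorem 1, suppose $\nu_T\to\nu\in[0,\infty]\setminus\{\nu_c\}$, and fix $\varepsilon>0$. Conditionally on $S\ge x$, with probability tending to one there is a ball $\Delta$ of radius $\log T$ such that

$$\Big|\frac1x\int_{\Lambda\cap\Delta}f(X_t)\,dt-\phi(\nu)\Big|<\varepsilon,\qquad \frac1x\int_{\Lambda\setminus\Delta}|X_t|^p\mathbf 1_{\{|X_t|>\log T\}}\,dt<\varepsilon .$$

Under (L) there is a third mechanism, a shift of the whole field. Let $m=1$ if $\mu_1\ne0$. Otherwise $f$ is convex, so $\mu_2>0$, and we let $m=2$. Let $\tau_T^2$ be the sum (1) restricted to $j\ge2$. Put

$$\bar f(y)=\mathbb Ef(Z+y)-\mathbb Ef(Z),\qquad F(y)=\begin{cases}\bar f(y),&p\le q,\\ \mu_my^m,&p>q.\end{cases}$$

On $U=[0,1]^d$, let $\mathcal C$ be the integral operator with kernel $b|t-t'|^{-\beta}$, and let $[\psi]^2=\int_U\psi\,\mathcal C\psi$. Define

$$J(y)=\tfrac12\inf\Big\{[\psi]^2:\ \psi\in L^\infty(U),\ \int_UF(\mathcal C\psi)\ge y\Big\}.$$

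**Theorem 3.** Assume (L). Whenever $T\to\infty$ and $x/\sigma_T\to\infty$,

$$-\log\mathbb P(S\ge x)\sim I_T(x):=\inf_{\substack{x_1+x_2+x_3=x\\ x_i\ge0}}\Big\{\frac{x_1^2}{2\tau_T^2}+T^\beta J\Big(\frac{x_2}N\Big)+\frac12\Big(\frac{x_3}K\Big)^{2/p}\Big\}.$$

If $p<q$, the last term is omitted and $x_3=0$.

**Corollary.** For fixed $y>0$,

$$-\log\mathbb P(S\ge yN)\sim\begin{cases}\frac12(y/K)^{2/p}N^{2/p},&\text{(S), or (L) with }p>q,\\[2pt] T^\beta\min_{0\le y'\le y}\{J(y-y')+\frac12(y'/K)^{2/p}\},&\text{(L) with }p=q,\\[2pt] T^\beta J(y),&\text{(L) with }p<q.\end{cases}$$

For $f(x)=x^p$, the fractional OU process satisfies (S) when $H\le1/2$. When $H>1/2$ it satisfies (L), with $\rho\ge0$ and $\beta=2-2H$. Then $p=q$ means $H=1-1/p$, which gives Prediction 3.

Theorem 3 also reveals a further regime. Take $d=1$, $f(x)=x^4$ and $1/2<\beta<2/3$. The tail is Gaussian for $x\ll T^\beta$ and stretched exponential for $x\gg T^{2-2\beta}$. In between it is exponential, with $I_T(x)\sim x/(12\|\mathcal C\|_{\rm op}T^{1-\beta})$.

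In the proofs we pass to subsequences freely. This is legitimate because it suffices to prove each claim along a further subsequence of any given sequence.

## 3. The price of one excursion

For bounded, compactly supported $\psi$, we have $\langle h,\rho*\psi\rangle=\int h\psi$ and $\|\rho*\psi\|^2=\int\psi\,(\rho*\psi)$. Apply Young's inequality under (S), and the Hardy–Littlewood–Sobolev inequality under (L). Together with duality and $|h(t)|\le\|h\|$, this gives

$$\|\rho*\psi\|\le C\|\psi\|_{L^{q'}(\mathbb R^d)},\qquad \|h\|_{L^j(\mathbb R^d)}\le C\|h\|\quad(q\le j\le\infty), \tag{2}$$

where $1/q+1/q'=1$.

We record two consequences. If $e_T$ are translates of a fixed $e\in\mathcal H$, then approximating $e$ in $L^q$ by compactly supported functions gives

$$\|e_T\|_j=o(N^{1/j-1/q})\qquad(1\le j<q). \tag{3}$$

Next let $\Xi=\sup_{\|h\|\le1}\int_\Lambda\omega(X_t)h(t)^2dt$. Hölder's inequality gives $(\mathbb E\Xi^2)^{1/2}\le C_jN^{1-2/j}$ for finite $j\ge q$ with $j>2$. Hence

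$$(\mathbb E\Xi^2)^{1/2}=\begin{cases}O(N^\delta)\text{ for every }\delta>0,&\text{under (S)},\\ O(\lambda),\quad\lambda:=NT^{-\beta},&\text{under (L)}.\end{cases} \tag{4}$$

**Lemma 1.** Let $p\ge q$ and $K_T=\sup_{\|h\|\le1}\int_\Lambda f_\infty(h)$.

(a) We have $0<K<\infty$. For each $\varepsilon>0$ there are translates $e_T$ of a fixed $e$, with $\|e\|\le1$, such that $\lim\int_\Lambda f_\infty(e_T)\ge K-\varepsilon$.

(b) $K_T\to K$.

(c) If $p>q$, $\|h_T\|\le1$ and $\int_\Lambda f_\infty(h_T)\to K$, then there are points $t_T$ with $\int_{|t-t_T|>\log T}|h_T|^p\to0$.

*Proof.* (a) Finiteness follows from (2). If $c_++c_->0$, one of $\pm k_0$ gives a positive integral. Otherwise $f_\infty$ is odd. In that case $K=0$ would force $f_\infty(k_0)$ to integrate to zero over every orthant, hence over every box, which is impossible. For the last claim, translate a nearly optimal pair $(e,O)$ so that the vertex of $O$ is the matching corner of $\Lambda$.

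(b), (c) By (a), $\liminf K_T\ge K$. Let $K'=\sup_{\|h\|\le1}\int_{\mathbb R^d}f_\infty(h)$. Since $\mathbb R^d$ is an increasing union of orthants, $K'\le K$.

If $c_-\ge0$, clearly $K_T,K\le K'$. If $\rho\ge0$, then $\|\rho*\psi\|\le\|\rho*|\psi|\|$. By duality, $\sup_{\|h\|\le1}\int_{\mathbb R^d}|h|^p$ is then approached by nonnegative $h$, and again $K_T,K\le K'$. This settles $p=q$.

Let $p>q$ and $\bar K=\limsup K_T$. Take any sequence with $\|h_T\|\le1$ and $\int_\Lambda f_\infty(h_T)\to\bar K$. Let $t_T$ maximise $|h_T|$ on $\Lambda$. Since $\|h_T\|_p^p\le C|h_T(t_T)|^{p-q}$, these maxima stay away from zero.

Along a subsequence, $g_T=h_T(\cdot+t_T)$ therefore converges weakly, and so pointwise, to some $e\neq0$. We may also assume that $\Lambda-t_T$ converges to a product of lines and half-lines, which is an increasing union of orthants.

The Brezis–Lieb lemma [13] says that pointwise convergence and boundedness in $L^p$ imply $f_\infty(g_T)-f_\infty(e)-f_\infty(g_T-e)\to0$ in $L^1$. Also $\limsup\|g_T-e\|^2\le1-\|e\|^2$. Hence

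$$\bar K\le K\|e\|^p+\bar K(1-\|e\|^2)^{p/2}.$$

As $p>2$ and $0<K\le\bar K$, this forces $\|e\|=1$ and $\bar K=K$. Thus $g_T\to e$ in $\mathcal H$, and so in $L^p(\mathbb R^d)$. This proves (b) and (c). ∎

## 4. Dividing the energy

Write $X_t=W_1(k_t)$, where $(W_s)_{s\in[0,1]}$ is a cylindrical Brownian motion on $\mathcal H$. A *control* is an $\mathcal H$-valued process $u$ that is progressively measurable for a filtration in which $W$ is a Brownian motion. Put

$$\bar u=\int_0^1u_s\,ds,\qquad \langle u,u'\rangle_*=\int_0^1\langle u_s,u'_s\rangle\,ds .$$

Then $\|\bar u\|\le\|u\|_*$.

The next lemma is our adapted Borell inequality. It uses Föllmer's drift [14]; see also Lehec [15], and Eldan [16] for its use in nonlinear large deviations.

**Lemma 2.** (a) Suppose $\mathbb P(S\ge x)=e^{-v}$ and $R>\sqrt{2v}$. One can construct $X$, a control with $\|u\|_*\le R$, and a field $Y$ distributed as $X$ conditioned on $S\ge x$, such that $Y=X+\bar u$ with probability at least $1-4/(R-\sqrt{2v})^2$.

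(b) If $\|u\|_*\le R$ and $\mathbb P(S(X+\bar u)\ge x)\ge\frac12$, then $\mathbb P(S\ge x)\ge\frac14e^{-R^2/2-2R}$.

*Proof.* (a) Let $\mathbb Q=\mathbb P(\cdot\mid S\ge x)$. Its density martingale $L$ is continuous, at most $e^v$, and $\mathbb Q$-a.s. positive. Martingale representation and Girsanov's theorem give an adapted $u$ such that $\widetilde W=W-\int_0^\cdot u$ is a $\mathbb Q$-Brownian motion and

$$\log L_s=\int_0^s\langle u,d\widetilde W\rangle+\frac12\int_0^s\|u\|^2\le v .$$

Set $u$ to zero once $\int_0^s\|u\|^2$ reaches $R^2$. If this happens, the stopped stochastic integral is at most $v-R^2/2$. Its variance is at most $R^2$, so Chebyshev's inequality bounds the probability by $R^2/(R^2/2-v)^2\le4/(R-\sqrt{2v})^2$. Under $\mathbb Q$, take $Y_t=W_1(k_t)$ and $X_t=\widetilde W_1(k_t)$.

(b) By Girsanov's theorem,

$$\mathbb P(S\ge x)=\mathbb E\big[\mathbf 1_{\{S(X+\bar u)\ge x\}}e^{-\int\langle u,dW\rangle-\|u\|_*^2/2}\big].$$

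The stochastic integral exceeds $2R$ with probability at most $1/4$. ∎

Under (S), put $g=f$ and $\tau=\sigma_T$. Under (L), put $g(x)=f(x)-\mu_1x$ and $\tau=\tau_T$. In both cases $\tau^2=\operatorname{Var}\int_\Lambda g(X_t)\,dt$. The gradient and Hessian of this integral are

$$D=\int_\Lambda g'(X_t)k_t\,dt,\qquad\Gamma=\int_\Lambda f''(X_t)\,k_t\otimes k_t\,dt .$$

Let $\xi_s$ and $\Gamma_s$ be their conditional expectations given $W$ up to time $s$. The Clark–Ocone formula gives

$$\mathbb E\|\xi\|_*^2=\tau^2,\qquad d\xi_s=\Gamma_s\,dW_s .$$

Put $\zeta=\bar\xi/\tau$ and $\Theta^2=\mathbb E\|\Gamma\|_{\rm op}^2\le C\,\mathbb E\Xi^2$. By Jensen's inequality, $\mathbb E\|\Gamma_s\|^2_{\rm op}\le\Theta^2$. This use of the Hessian follows the spirit of Chatterjee's second-order Poincaré inequality [17].

**Lemma 3.** For deterministic $h$ and every control with $\|u\|_*\le R$,

$$\mathbb E\big(\langle D,\bar u\rangle-\langle\xi,u\rangle_*\big)^2\le R^2\Theta^2,\qquad \mathbb E\langle\bar\xi-\xi_0,h\rangle^2\le\Theta^2\|h\|^2,\qquad \mathbb E(\|\xi\|_*-\tau)^2\le4\Theta^2 .$$

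*Proof.* Let $h_s=\int_0^su$, so $\|h_s\|\le R$. Integration by parts gives $\langle D,\bar u\rangle-\langle\xi,u\rangle_*=\int_0^1\langle\Gamma_sh_s,dW_s\rangle$. The first two bounds now follow from Itô's isometry.

The vector $\xi_s$ is a function of $W_s$ with derivative $\Gamma_s$. The Gaussian Poincaré inequality therefore gives $\operatorname{Var}\|\xi_s\|\le\Theta^2$. So $\|\xi\|_*$ is within $\Theta$, in $L^2(\mathbb P)$, of the constant $(\int_0^1(\mathbb E\|\xi_s\|)^2ds)^{1/2}$. Since $\mathbb E\|\xi\|_*^2=\tau^2$, this constant is within $\Theta$ of $\tau$. ∎

**Proposition 4.** Let $a=a_T\to\infty$, let $B=B_T>0$, and let $M=M_T$ be a deterministic continuous functional on $\mathcal H$. Suppose that, for every fixed $R$:

- **(H1)** $\sup_{\|h\|\le R}|S(X+ah)-a\langle D,h\rangle-M(ah)|=o_P(B)$.
- **(H2)** $a\Theta=o(B)$.
- **(H3)** Either $a\tau=o(B)$, or $a\tau\asymp B$ and $\sup_{\|h\|,|z|\le R}|M(ah+az\zeta)-M(ah)|=o_P(B)$.

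Fix $\theta>0$.

(a) Suppose $\mathbb P(S\ge x)\ge e^{-(\theta^2+o(1))a^2/2}$. Then the conditioned field can be realised, with probability tending to one, as $Y=X+az\zeta+ah$, where the random pair $(z,h)$ satisfies

$$z^2+\|h\|^2\le\theta^2+o_P(1),\qquad x\le a\tau z+M(ah)+o_P(B).$$

(b) Suppose deterministic $z=z_T$ and $h=h_T$ satisfy $z^2+\|h\|^2\le\theta^2+o(1)$ and $a\langle\xi_0,h\rangle=o(B)$. Then for each $\varepsilon>0$,

$$\mathbb P\big(S\ge a\tau z+M(ah)-\varepsilon B\big)\ge e^{-(\theta^2+o(1))a^2/2}.$$

*Proof.* By (H1), (H2) and Lemma 3, controls with $\|u\|_*\le Ca$ satisfy

$$S(X+\bar u)=\langle\xi,u\rangle_*+M(\bar u)+o_P(B). \tag{5}$$

If $a\tau=o(B)$, the first term on the right is $o_P(B)$. Otherwise $\Theta=o(\tau)$, so $\|\xi\|_*/\tau\to1$ in probability.

(a) Use Lemma 2(a) with $R=\sqrt{2v}+\sqrt a\le(\theta+o(1))a$. If $a\tau=o(B)$, take $z=0$ and $h=\bar u/a$. Otherwise decompose, pathwise,

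$$u/a=z\xi/\tau+u^\perp,\qquad\langle\xi,u^\perp\rangle_*=0,$$

and take $h=\int_0^1u_s^\perp\,ds$. Pythagoras' theorem gives the first inequality. The second follows from (5) and (H3).

(b) Take $u_s=ah$ if $a\tau=o(B)$, and $u_s=a(h+z\xi_s/\tau)$ otherwise. By Lemma 3,

$$\|u\|_*^2\le a^2(\theta^2+o_P(1)),\qquad\langle\xi,u\rangle_*=a\tau z+o_P(B).$$

Fix $\theta'>\theta$ and stop $u$ when its accumulated norm reaches $\theta'a$. This changes $u$ with probability $o(1)$. Apply (5), (H3) and Lemma 2(b), and let $\theta'\downarrow\theta$. ∎

## 5. Short memory

### Proof of Theorem 1

Put

$$a=\sqrt{2I_T(x)}\to\infty,\qquad B=a\tau+a^p,\qquad M(h)=\int_\Lambda f_\infty(h).$$

We may assume $a\tau/B\to\alpha\in[0,1]$. We first check (H1)–(H3).

For every $\varepsilon>0$ and all real $w,y$,

$$|f(w+y)-f(w)-f'(w)y-f_\infty(y)|\le\varepsilon|y|^p+C_\varepsilon\,\omega(w)y^2 .$$

Indeed, for a large $\ell=\ell(\varepsilon)$, the growth assumptions give the first bound when $|y|\ge\ell(1+|w|)$. Taylor's formula gives the second otherwise.

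The supremum in (H1) is therefore at most $|S(X)|+C\varepsilon a^p+C_\varepsilon a^2\Xi$. Here $S(X)=O_P(\tau)=o_P(B)$. The weighted AM–GM inequality gives $B\ge c\,a^2N^{(p-2)/(2p-2)}$. Thus (4) proves (H1) and (H2).

By the Jensen and Minkowski inequalities,

$$\|\zeta(t)\|_{L^p(\mathbb P)}\le\tau^{-1}\|f'(Z)\|_{L^p(\mathbb P)}\int|\rho| .$$

Hence

$$\mathbb E\|\zeta\|_p^p\le CN^{1-p/2}\to0. \tag{6}$$

With (2) and Hölder's inequality, this proves (H3).

Now define the continuous, strictly increasing function

$$V(\theta)=\max\{\alpha z+(1-\alpha)Ky^p:\ z,y\ge0,\ z^2+y^2\le\theta^2\}.$$

By the definition of $a$, the number $x$ is the maximum of $a\sigma\sqrt N z+Ka^py^p$ over $z,y\ge0$ with $z^2+y^2\le1$. So $x/B\to V(1)$.

*Upper bound.* Suppose $\mathbb P(S\ge x)\ge e^{-\theta^2a^2/2}$ along a subsequence, with $\theta<1$. Proposition 4(a) and Lemma 1(b) give $V(1)\le V(\theta)$, a contradiction.

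*Lower bound.* Let $\theta>1$ and let $(z,y)$ attain $V(\theta)$. Take $h=ye_T$, with $e_T$ from Lemma 1(a). By (3), $\langle\xi_0,h\rangle=\mu_1\int_\Lambda h=o(\sqrt N)$. Since $V(\theta)>V(1)$, Proposition 4(b) with small $\varepsilon$ gives $\mathbb P(S\ge x)\ge e^{-(\theta^2+o(1))a^2/2}$. Let $\theta\downarrow1$. ∎

### Proof of Theorem 2

Every maximiser $(z,y)$ for $V(1)$ satisfies $(1-\alpha)Ky^p=\phi(\nu)V(1)$. This is immediate for $\alpha=0$ and $\alpha=1$, which correspond to $\nu=0$ and $\nu=\infty$. Otherwise, obtaining a fraction $\phi$ of $V(1)$ from the second term requires $z^2+y^2$ proportional to $(1-\phi)^2+\nu\phi^{2/p}$. A maximiser must minimise this quantity, because $V$ is strictly increasing.

By Theorem 1, Proposition 4(a) applies with $\theta=1$. So $Y=X+az\zeta+ah$, where $z^2+\|h\|^2\le1+o_P(1)$ and

$$V(1)\le\alpha z+(1-\alpha)\int_\Lambda f_\infty(h)+o_P(1)\le\alpha z+(1-\alpha)K\|h\|^p+o_P(1)\le V(1)+o_P(1).$$

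It follows that both $Ka^p\|h\|^p/x$ and $x^{-1}\int_\Lambda f_\infty(ah)$ tend to $\phi(\nu)$ in probability.

If $\phi(\nu)>0$, apply Lemma 1(c) to $h/\|h\|$. Since that lemma holds for every deterministic sequence, it also holds in probability. It gives a ball $\Delta$ of radius $\log T$ with $\int_{\Lambda\setminus\Delta}|ah|^p=o_P(x)$. If $\phi(\nu)=0$, any ball has this property.

By (6) and $a^p=O(x)$, we have $\|az\zeta\|_p^p=o_P(x)$. Also

$$\mathbb E\int_\Lambda|X_t|^p\mathbf 1_{\{|X_t|>\frac12\log T\}}\,dt\to0 .$$

Thus $\int_{\Lambda\cap\Delta}|Y-ah|^p=o_P(x)$. Since $|f(y)-f_\infty(y)|\le\varepsilon|y|^p+C_\varepsilon$, the first assertion follows. The second follows from

$$|Y|\mathbf 1_{\{|Y|>\log T\}}\le2|Y-X|+|X|\mathbf 1_{\{|X|>\frac12\log T\}}.\qquad∎$$

## 6. Long memory: proof of Theorem 3

### Step 1. Rescaling

Define $A_T:\mathcal H\to L^2(U)$ by $A_Th(t)=T^{\beta/2}h(Tt)$. By (2), $\|A_Th\|_{L^q(U)}\le C\|h\|$.

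The operator $A_TA_T^*$ has kernel $T^\beta\rho(T(t-t'))$. By dominated convergence, $T^\beta\rho(T\cdot)\to b|\cdot|^{-\beta}$ in $L^1([-1,1]^d)$. Hence $A_TA_T^*\to\mathcal C$ in operator norm on both $L^2(U)$ and $L^\infty(U)$. For bounded $\psi$ it follows that

$$\|A_T^*\psi\|\to[\psi],\qquad A_TA_T^*\psi\to\mathcal C\psi\ \text{uniformly},\qquad\|A_T^*\psi\|_\infty\to0,\qquad\|\mathcal C\psi\|_{L^q(U)}\le C[\psi]. \tag{7}$$

Let $\Pi_n$ average over the $n^d$ equal subcubes of $U$, or of $\Lambda$. Since $\mathcal C$ is compact on $L^2(U)$,

$$\lim_T\|(1-\Pi_n)A_T\|_{\rm op}=\delta_n,\qquad \delta_n\to0. \tag{8}$$

In particular, if $h_T$ is bounded in $\mathcal H$, then $A_Th_T$ has a subsequence converging in $L^2(U)$.

From now on, terms marked $\dagger$ are omitted when $p<q$. The definition of $I_T$ can be written as

$$2I_T(x)=\inf\Big\{z^2+T^\beta[\psi]^2+y^2:\ z,y\ge0,\ \tau z+N\int_UF(\mathcal C\psi)+(Ky^p)^\dagger\ge x\Big\}. \tag{9}$$

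Put $a=\sqrt{2I_T(x)}$. If $a$ stayed bounded, then (7), (9) and (1) would give $x\le C(\tau+NT^{-m\beta/2}+1)\le C\sigma_T$. So $a\to\infty$.

Set $\eta=aT^{-\beta/2}$. Let $\gamma=\eta^m+\eta^p$ if $p\le q$, and $\gamma=\eta^m$ if $p>q$. Define

$$B=a\tau+N\gamma+(a^p)^\dagger,\qquad M(h)=\int_\Lambda\bar f(h).$$

We may assume that $\eta\to\eta_0\in[0,\infty]$, and that the three terms of $B$, divided by $B$, converge to $\alpha_1,\alpha_2,\alpha_3$.

Note that $a^2\lambda=N\eta^2$, and that $N\eta^p\le a^p$ when $p\ge q$. Hence

$$a\sigma_T\le CB,\qquad N\eta^j\le CB,\qquad\|ah\|_j^j\le CB\|h\|^j\quad(j\in\{m,2,p\}). \tag{10}$$

We also use the following elementary properties:

$$\begin{gathered}|\bar f'(y)|\le C(|y|^{m-1}+|y|^{p-1}),\qquad|\bar f''|\le C\omega,\\ \bar f(y)=\mu_my^m+o(|y|^m)\ \text{ at }0,\qquad\bar f(y)=f_\infty(y)+o(|y|^p)\ \text{ at }\pm\infty .\end{gathered} \tag{11}$$

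### Step 2. The hypotheses of Proposition 4

**(H2).** By (4) and (10), $a\Theta\le Ca\lambda=o(B)$.

**(H1).** Since $S(X)=o_P(B)$, we must bound $\int_\Lambda r(X_t,ah(t))\,dt$, where

$$\begin{aligned}r(w,y)&=f(w+y)-f(w)-g'(w)y-\bar f(y)\\&=y^2\int_0^1(1-s)\big[f''(w+sy)-\mathbb Ef''(Z+sy)\big]ds .\end{aligned} \tag{12}$$

We have $|\partial_yr|\le C|y|(1+|w|+|y|)^{p-2}$. Also $|r|\le\varepsilon|y|^p$ for $|y|\ge\ell(1+|w|)$, if $\ell=\ell(\varepsilon)$ is large.

Cut $r$ off smoothly between $|y|=\ell(1+|w|)$ and $|y|=2\ell(1+|w|)$. This changes $r$ by at most $\varepsilon|y|^p$, and the result has $y$-derivative at most $C_\varepsilon\omega(w)|y|$ in absolute value. Thus

$$|r(w,y)-r(w,y')|\le\varepsilon(|y|^p+|y'|^p)+C_\varepsilon\omega(w)(|y|+|y'|)|y-y'| . \tag{13}$$

If $\eta_0=\infty$, take $y'=0$. Then (H1) follows from (10), because $a^2\Xi=O_P(N\eta^2)=o_P(B)$.

Suppose $\eta_0<\infty$. Apply (13) with $y=ah$ and $y'=a\Pi_nh$. Use Hölder's inequality with exponents $\kappa,q,2$, where $1/\kappa=1/2-1/q$, so that $\mathbb E\|\omega(X)\|_\kappa\le C\sqrt\lambda$. By (8) and (10),

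$$\mathbb E\sup_{\|h\|\le R}\int_\Lambda|r(X,ah)-r(X,a\Pi_nh)|\le\big(C\varepsilon+C_\varepsilon\delta_n+o(1)\big)B .$$

On each subcube $Q$, the function $a\Pi_nh$ is a constant of size at most $C_n\eta$. Moreover,

$$N^{-1}\int_Q\big[f''(X_t+y)-\mathbb Ef''(Z+y)\big]dt\to0$$

in probability, uniformly for bounded $y$. For fixed $y$, this holds because the covariances of the integrand are at most $C|\rho|$. Uniformity follows from a finite net, since $f''$ is continuous and polynomially bounded.

By (12), $\int_\Lambda r(X,a\Pi_nh)=o_P(N\eta^2)$ uniformly over $\|h\|\le R$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves (H1).

**(H3).** By (1),

$$\tau^2\le C\iint_{\Lambda^2}\rho^2\le C(N\log T+\lambda^2). \tag{14}$$

If $m=1$, this gives $a\tau=o(N\eta)$. If $\beta<d/2$, it gives $a\tau=o(a^2\lambda)$. In both cases $a\tau=o(B)$.

It remains to treat $m=2$ and $\beta\ge d/2$. Here (1) gives $\tau^2\ge cN$, and $\tau^2\ge cN\log T$ if $\beta=d/2$. By (2), $\|\Gamma k_t\|\le C\|f''(X)\rho(t-\cdot)\|_{q'}$. Since $\xi_0=0$, the Burkholder–Davis–Gundy, Jensen and Minkowski inequalities give, uniformly for $t\in\Lambda$,

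$$\|\zeta(t)\|_{L^p(\mathbb P)}\le\frac C\tau\|\rho\|_{L^{q'}([-T,T]^d)}\le\frac C\tau\big(\log T+T^{d-3\beta/2}\big)=o(T^{-\beta/2}).$$

Thus $\|a\zeta\|_j^j=o_P(N\eta^j)=o_P(B)$ for $j=2,p$. Now (10), (11) and Hölder's inequality give (H3).

### Step 3. The limiting variational problem

If $p>q$, then $F(\eta y)/\gamma=F_0(y):=\mu_my^m$. If $p\le q$, then (11) gives, uniformly in $y$,

$$F(\eta y)/\gamma=F_0(y)+o(1)(|y|^m+|y|^p).$$

Here $F_0$ is $\mu_my^m$, a positive multiple of $\bar f(\eta_0y)$, or $f_\infty$, according as $\eta_0$ is zero, positive and finite, or infinite.

Let $\Phi(w)=\sup_{[\psi]\le w}\int_UF_0(\mathcal C\psi)$. By (7) and $|F_0'(y)|\le C(1+|y|^{q-1})$, it is finite and continuous. It is also strictly increasing, as the following cases show.

- If $F_0$ is homogeneous, it suffices that $\Phi(1)>0$. A constant $\psi$ shows this.
- If $F_0=c\bar f(\eta_0\cdot)$ with $f$ convex, then $F_0$ is strictly convex and $F_0(0)=0$. Comparing $\pm\psi$ gives $\Phi(w)>0$ for $w>0$. Convexity gives $\Phi(\theta w)\ge\theta\Phi(w)$ for $\theta>1$.
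- If $F_0=c\bar f(\eta_0\cdot)$ with $f$ nondecreasing, then $F_0'>0$. When $[\psi]\le w$, we have $|\mathcal C\psi|\le C_w$ on at least half of $U$. Since $\inf_U\mathcal C1>0$, adding a positive constant to $\psi$ increases the integral by an amount bounded below independently of $\psi$.

Consequently

$$V(\theta)=\max\{\alpha_1z+\alpha_2\Phi(w)+(\alpha_3Ky^p)^\dagger:\ z,w,y\ge0,\ z^2+w^2+y^2\le\theta^2\}$$

is continuous and strictly increasing. Substituting $(az,\eta\psi,ay)$ in (9) shows that every limit point of $x/B$ lies between $V(\theta)$ and $V(\theta')$ whenever $\theta<1<\theta'$. Hence $x/B\to V(1)$.

### Step 4. Separating the global shift from the excursion

Suppose that $h',h''$ are bounded sequences in $\mathcal H$ with

$$\|h'\|_\infty\to0,\qquad A_Th'\to G\text{ in }L^q(U),\qquad G_T:=A_Th''\to0\text{ in }L^2(U).$$

We claim that

$$\frac{M(ah'+ah'')}B=\alpha_2\int_UF_0(G)+\Big(\alpha_3\int_\Lambda f_\infty(h'')\Big)^\dagger+o(1). \tag{15}$$

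Note that $M(ah)=N\int_U\bar f(\eta A_Th)$, and that $G_T\to0$ in $L^j(U)$ for every $j<q$.

*Case $p<q$.* Here $A_T(h'+h'')\to G$ in $L^p(U)$, so (11) gives the claim.

*Case $p>q$.* By (11),

$$|\bar f(y)-\mu_my^m-f_\infty(y)|\le\varepsilon(|y|^m+|y|^p)+C_\varepsilon|y|^q .$$

Since $\|a(h'+h'')\|_q^q\le Ca^q=o(B)$, we may replace $\bar f$ by $\mu_my^m+f_\infty(y)$. In the first term $h''$ is negligible, because $G_T\to0$ in $L^m(U)$. In the second term $h'$ is negligible, because $\|h'\|_p^p\le C\|h'\|_\infty^{p-q}\to0$.

*Case $p=q$.* By (11), we may replace $A_Th'$ by $G$. Since $\bar f(0)=0$ and $|\bar f''|\le C\omega$,

$$|\bar f(y+y')-\bar f(y)-\bar f(y')|\le C\big(|yy'|+|y|^{p-1}|y'|+|y||y'|^{p-1}\big).$$

The functions $|G_T|$ and $|G_T|^{p-1}$ tend weakly to zero in $L^p(U)$ and $L^{p'}(U)$, respectively. So the cross terms contribute $o(B)$. Finally, $|\bar f(y)-f_\infty(y)|\le\varepsilon|y|^p+C_\varepsilon|y|^m$ gives $M(ah'')=a^p\int_\Lambda f_\infty(h'')+o(B)$. This proves (15).

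### Step 5. The lower bound

Let $\theta>1$. Choose fixed $z,\psi,y$ that nearly attain $V(\theta)$, and put

$$h=A_T^*\psi+(ye_T)^\dagger,$$

with $e_T$ from Lemma 1(a). By (3), $A_Te_T\to0$ in $L^2(U)$. Together with (7), this gives $z^2+\|h\|^2\le\theta^2+o(1)$.

By (15), the limit of $(a\tau z+M(ah))/B$ can be made arbitrarily close to $V(\theta)$, which exceeds $V(1)$. Since $\xi_0=0$, Proposition 4(b) gives $\mathbb P(S\ge x)\ge e^{-(\theta^2+o(1))a^2/2}$. Let $\theta\downarrow1$.

### Step 6. The upper bound

We show that all deterministic sequences with $z_T^2+\|h_T\|^2\le\theta^2$ satisfy

$$\limsup\frac{a\tau z_T+M(ah_T)}B\le V(\theta). \tag{16}$$

By (8), we may assume $A_Th_T\to G$ in $L^2(U)$. For bounded $\psi$,

$$\Big|\int_UG\psi\Big|=\lim|\langle h_T,A_T^*\psi\rangle|\le\theta[\psi].$$

Apply the Riesz representation theorem in the completion of $L^\infty(U)$ under $[\cdot]$. It gives a $[\cdot]$-Cauchy sequence of bounded functions $\psi_n$ whose limit represents this functional. With $w=\lim[\psi_n]$, we have $\int G\psi_n\to w^2$. The last bound in (7) gives $\mathcal C\psi_n\to G$ in $L^q(U)$. In particular, $\int_UF_0(G)\le\Phi(w)$.

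Put $h'=A_T^*\psi_{n(T)}$ and $h''=h_T-h'$, where $n(T)\to\infty$ sufficiently slowly. By (7), the hypotheses of Step 4 hold, and

$$\|h'\|^2\to w^2,\qquad\langle h_T,h'\rangle\to w^2 .$$

Therefore $\|h''\|^2=\|h_T\|^2-w^2+o(1)$. Now (15) and Lemma 1(b) give (16).

Finally, suppose $\mathbb P(S\ge x)\ge e^{-\theta^2a^2/2}$ along a subsequence, with $\theta<1$. Proposition 4(a) and (16) give $V(1)\le V(\theta')$ for $\theta<\theta'<1$. This contradicts strict monotonicity and proves Theorem 3. ∎

### Proof of the Corollary

Under (S), it is immediate from Theorem 1. Under (L), the argument of Step 3 applied to $F$ shows that $J$ is continuous and is positive on $(0,\infty)$. By (14), taking $x_1\ge\varepsilon N$ costs much more than $T^\beta$. The other two mechanisms have speeds $T^\beta=N^{2/q}$ and, when $p\ge q$, $N^{2/p}$. Comparing them gives the three cases. ∎

**Scope.** The asymptotics are logarithmic. Theorem 1 allows every Hermite rank. Theorem 3 covers all powers $|x|^p$ and $x^p$, but not Hermite rank three or higher, nor the borderline $\beta=d$.
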